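\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\Preord}{\mathbf{Preord}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ox}{\otimes}
\newcommand{\del}{\mathord{!}}
\newcommand{\hyp}{^{\downarrow}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Functorial completeness for oplax cartesian categories:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

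\begin{abstract}
Oplax cartesian categories are preorder-enriched monoidal categories whose
arrows can be copied and discarded up to an inequality. Fritz, Gadducci, Trotta
and Corradini stated that their inequalities are detected by colax bicartesian
functors into $\Preord$, and deduced the same for colax cartesian
lax-on-identities functors into $\Rel$.
This paper has three aims. First, we prove the theorem about $\Rel$ in full
generality in about a page, by checking a single list of axioms once.
Second, we show that the theorem about bicartesian functors is false as stated.
It holds exactly when every arrow is weakly total, and it holds for all locally
small oplax cartesian categories once one naturality equation is relaxed to an
inequality.
Finally, we show that the lax treatment of identities in $\Rel$ cannot be
avoided.
\end{abstract}

\section{Introduction}

A \emph{gs-monoidal category} is a symmetric monoidal category whose objects
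carry operations for copying and discarding, neither of which has to be
natural. These categories were devised to describe term graphs~\cite{CG99} and
were later applied to the semantics of partial algebras and
multi-algebras~\cite{CG02}. They also underlie categorical probability, through
copy-discard categories~\cite{CJ19} and Markov categories~\cite{Fritz20}.
Ordering the arrows, and asking for naturality up to an inequality, leads to the
\emph{oplax cartesian categories} of Fritz, Gadducci, Trotta and
Corradini~\cite{FGTC}, a weakening of cartesian bicategories~\cite{CW87}.
A recent survey is~\cite{CGT26}.

Functorial completeness asks whether an inequality that holds in every concrete
model of such a category $\C$ already holds in $\C$. Two answers are stated
in~\cite{FGTC} for locally small $\C$. In Theorem~6.3 there, the models are
colax bicartesian functors into the category $\Preord$ of preorders. In
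Theorem~6.6 they are colax cartesian lax-on-identities functors into the
category $\Rel$ of relations. The argument, which is the only one we know of,
has four stages. It puts a bilax structure on the hom-functors, proves a
composition lemma for lax-on-identities functors, constructs a lax monoidal
lax-on-identities functor $R\colon\Preord\to\Rel$, and composes. Each of the
first three stages has its own coherence conditions to verify.

We first give a shorter proof of the theorem about $\Rel$, at full strength
(Theorem~\ref{thm:main}). Written with $F(\id)$ in place of $\id$, the axioms
for a model in $\Preord$ and for a model in $\Rel$ are the same list. For a
hom-functor this list restates the axioms of $\C$. Its shape is such that, on
replacing monotone maps by their hypographs, each side of each axiom is replaced
by its hypograph. So no coherence condition has to be checked separately in
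$\Rel$, and we need no composition lemma, no monoidal structure on $R$ and no
oplax structure.

We then turn to the bicartesian theorem. \emph{We do not prove it as printed,
because it is false}: a category with two arrows is a counterexample, and so is
$\Rel$ (Example~\ref{ex:counter}). We prove it for every category for which it
is true, namely those whose arrows are all weakly total, and we prove a
corrected version without this restriction (Theorem~\ref{thm:bilax}).

The separating models are not new. They are those of~\cite{FGTC}, and the lax
structure on hom-functors is also recorded in~\cite[Example~4.14]{CGT26}.
Representing an element by the hypograph of its action goes back to Zaretskii's
work on ordered semigroups~\cite{Zar59}; see~\cite[Section~3.1]{HMS20}. Joints
and marginals were treated as a bilax structure by Fritz and
Perrone~\cite{FP18}, in a setting where all arrows are total. Our contribution
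is the shorter verification, the correction, and the observation that the
theorem about $\Rel$ fails for genuine functors. The proofs use no result from
these works.

\subsubsection*{Overview}
Section~\ref{sec:background} fixes the definitions.
Section~\ref{sec:complete} contains the short proof of completeness.
Section~\ref{sec:bilax} refutes and repairs the bicartesian statement.
Section~\ref{sec:conclusion} closes with an open question.

\section{Background on oplax cartesian categories}\label{sec:background}

The definitions in this section are those of~\cite{FGTC}, written as formulas.
Composition is denoted by juxtaposition and the symmetry by $\gamma$. As
in~\cite{FGTC}, the source category $\C$ is taken to be strict monoidal. In the
general case its coherence isomorphisms enter the axioms for a functor $F$ only
as arguments of $F$, and our proofs are unchanged.

\begin{definition}
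An \textbf{oplax cartesian category} is a symmetric monoidal category with
preordered hom-sets, in which composition and $\ox$ are monotone, together with
arrows $\nabla_X\colon X\to X\ox X$ and $\del_X\colon X\to I$ such that
\begin{gather}
(\nabla\ox\id)\nabla=(\id\ox\nabla)\nabla,\qquad
(\del\ox\id)\nabla=\id=(\id\ox\del)\nabla,\qquad
\gamma\nabla=\nabla,\label{eq:comonoid}\\
\nabla_{X\ox Y}=(\id\ox\gamma\ox\id)(\nabla_X\ox\nabla_Y),\qquad
\del_{X\ox Y}=\del_X\ox\del_Y,\qquad
\nabla_I=\del_I=\id_I,\label{eq:mult}
\end{gather}
and such that every $f\colon X\to Y$ satisfies
\begin{equation}\label{eq:oplax}
\nabla_Yf\le(f\ox f)\nabla_X,\qquad \del_Yf\le\del_X.
\end{equation}
We write $f\approx g$ when $f\le g$ and $g\le f$. The arrow $f$ is
\textbf{weakly total} if $\del_Yf\approx\del_X$.
\end{definition}

\begin{example}
The category $\Preord$ of preorders and monotone maps, ordered pointwise, is
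oplax cartesian under $\times$. So is $\Rel$, ordered by inclusion, with the
product of sets as tensor. In both cases we write $\alpha$ for the associator
and $\lambda\colon P\to I\ox P$, $\rho\colon P\to P\ox I$ for the unitors. We
identify a function with its graph. The \emph{structural arrows}
$\alpha,\lambda,\rho,\gamma,\nabla,\del$ of $\Rel$ are then the same functions
as those of $\Preord$.
\end{example}

\begin{definition}\label{def:colax}
Let $\C$ and $\D$ be oplax cartesian categories. A \textbf{colax cartesian
lax-on-identities functor} $F\colon\C\to\D$ consists of a map on objects,
monotone maps $\C(X,Y)\to\D(FX,FY)$ with $\id_{FX}\le F(\id_X)$, and arrows
$\psi_{X,Y}\colon FX\ox FY\to F(X\ox Y)$ and $\psi_0\colon I\to FI$, such that
\begin{align}
F(g)F(f)&=F(gf),\tag{C1}\\
F(f\ox g)\,\psi&=\psi\,(Ff\ox Fg),\tag{C2}\\
\psi\,(\psi\ox F\id)&=\psi\,(F\id\ox\psi)\,\alpha,\tag{C3}\\
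\psi\,(\psi_0\ox F\id)\,\lambda&=F\id=\psi\,(F\id\ox\psi_0)\,\rho,\tag{C4}\\
F(\gamma)\,\psi&=\psi\,\gamma,\tag{C5}\\
F(\nabla)\le\psi\,\nabla,&\qquad F(\del)\le\psi_0\,\del.\tag{C6}
\end{align}
It is a \textbf{colax cartesian functor} if moreover $F(\id_X)=\id_{FX}$ for all
$X$.
\end{definition}

The next definition involves oplax and bilax monoidal functors~\cite{AM10}, and
is not used before Section~\ref{sec:bilax}. We only need the target $\Preord$.
Its unit $1$ is terminal, so the counit $\phi_0\colon FI\to1$ is unique and the
axioms with codomain $1$ hold automatically. We omit them.

\begin{definition}\label{def:bilax}
A functor $F\colon\C\to\Preord$ that is monotone on hom-sets is \textbf{colax
opcartesian} if it is equipped with monotone maps
$\phi_{X,Y}\colon F(X\ox Y)\to FX\times FY$ such that
\begin{align}
\phi\,F(f\ox g)&=(Ff\times Fg)\,\phi,\tag{O1}\\
\alpha\,(\phi\times\id)\,\phi&=(\id\times\phi)\,\phi,\tag{O2}\\
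\pr_1\phi_{X,I}&=\id_{FX}=\pr_2\phi_{I,X},\tag{O3}\\
\phi\,F(\gamma)&=\gamma\,\phi,\tag{O4}\\
\phi\,F(\nabla)&\le\nabla.\tag{O5}
\end{align}
It is \textbf{colax bicartesian} if it is also colax cartesian and
\begin{align}
\phi\,F(\id\ox\gamma\ox\id)\,\psi
 &=(\psi\times\psi)(\id\times\gamma\times\id)(\phi\times\phi),\tag{B1}\\
\phi_{I,I}\,\psi_0&=(\psi_0,\psi_0),\tag{B2}
\end{align}
where (B1) compares maps
$F(W\ox X)\times F(Y\ox Z)\to F(W\ox Y)\times F(X\ox Z)$.
\end{definition}

\begin{definition}
A class of (lax-on-identities) functors out of $\C$ is \textbf{complete} if, for
all parallel arrows $f,g$ of $\C$,
\[
f\le g\quad\Longleftrightarrow\quad
Ff\le Fg\ \text{ for every $F$ in the class.}
\]
\end{definition}

Applying this twice gives the same equivalence with $\approx$ in place of $\le$,
so completeness covers both items of the theorems in~\cite{FGTC}. All our
functors are monotone on hom-sets, so only the implication from right to left
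needs a proof.

\section{Colax cartesian functors are complete}\label{sec:complete}

The second item below is~\cite[Theorem~6.6]{FGTC}. The first is the colax
cartesian case of~\cite[Theorem~6.3]{FGTC}.

\begin{theorem}\label{thm:main}
Let $\C$ be a locally small oplax cartesian category. Then
\begin{enumerate}
\item the colax cartesian functors $\C\to\Preord$ are complete;
\item the colax cartesian lax-on-identities functors $\C\to\Rel$ are complete.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Fix an object $A$ and let $H=\C(A,-)\colon\C\to\Preord$. This functor is
monotone on hom-sets. Define monotone maps $\psi$ and $\psi_0$ by
\[
\psi(u,v)=\pair uv:=(u\ox v)\nabla_A,\qquad \psi_0(\bullet)=\del_A.
\]
Evaluated at elements, (C2)--(C6) read as follows, with the reason for each on
the right.
\begin{align*}
(f\ox g)\pair uv&=\pair{fu}{gv}
  &&\text{functoriality of $\ox$},\\
\pair{\pair uv}{w}&=\pair{u}{\pair vw}
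  &&\text{first law of \eqref{eq:comonoid}},\\
\pair{\del_A}{u}&=u=\pair{u}{\del_A}
  &&\text{second law of \eqref{eq:comonoid}},\\
\gamma\pair uv&=\pair vu
  &&\text{naturality of $\gamma$, third law of \eqref{eq:comonoid}},\\
\nabla u\le\pair uu,&\quad \del u\le\del_A
  &&\text{\eqref{eq:oplax}}.
\end{align*}
So $H$ is colax cartesian. If $f,g\colon A\to B$ satisfy $Hf\le Hg$, then
evaluating at $\id_A$ gives $f\le g$.

2. The hypograph of a monotone map $h\colon P\to Q$ is the relation
$h\hyp=\{(x,y)\mid y\le h(x)\}$. For monotone maps of the appropriate types,
\begin{equation}\label{eq:hyp}
k\hyp h\hyp=(kh)\hyp=k\hyp h,\qquad
h\hyp\ox k\hyp=(h\times k)\hyp,\qquad
h\hyp\subseteq k\hyp\iff h\le k.
\end{equation}
Indeed, $y\le h(x)$ and $z\le k(y)$ imply $z\le kh(x)$, and conversely one can
take $y=h(x)$. This proves the first law. The second is the definition of the
product order, and the third follows from reflexivity and transitivity.

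Let $GX$ be the underlying set of $HX$, put $Gf=(Hf)\hyp$, and give $G$ the
structure arrows $\psi\hyp$ and $\psi_0\hyp$. Then $G$ is monotone by
\eqref{eq:hyp}, and $\id\subseteq G(\id)$ by reflexivity. Each side of
(C1)--(C6) is built from $F(-)$, $\psi$ and $\psi_0$ by tensoring and composing,
with at most one structural arrow of the target, which stands at the far right.
By the first two laws of \eqref{eq:hyp}, \emph{each side for $G$ is therefore
the hypograph of the same side for $H$}. Hence (C1)--(C6) pass from $H$ to $G$,
the inequalities by the third law. Finally, if $f,g\colon A\to B$ satisfy
$Gf\subseteq Gg$, then $Hf\le Hg$, and so $f\le g$.
\end{proof}

Strengthening the second item to genuine functors is proposed as future work
in~\cite[Section~7]{FGTC}. This is impossible in general, even if no monoidal
structure is asked of the functors. The obstruction is a standard one for
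ordered monoids of relations, whose representation theory is studied
in~\cite{Hir05}.

\begin{proposition}\label{prop:genuine}
For $\C=\Preord$, the functors $\C\to\Rel$ that are monotone on hom-sets are not
complete.
\end{proposition}

\begin{proof}
On the chain $0<1<2$ let $d(x)=\max(x-1,0)$. Then $d\le\id$, while $d\not\le dd$
because $d(2)=1$ and $dd(2)=0$. For any such functor $F$ we have
$Fd\subseteq F(\id)=\id$. A subrelation of the identity is idempotent, so
$Fd=F(dd)$.
\end{proof}

\section{On bilax completeness}\label{sec:bilax}

Theorem~6.3 of~\cite{FGTC} asserts that the colax bicartesian functors
$\C\to\Preord$ are complete for every locally small oplax cartesian $\C$. The
same is asserted there for colax opcartesian functors. Both classes, however,
lose all information about arrows into the unit.

\begin{lemma}\label{lem:collapse}
A colax opcartesian functor $F\colon\C\to\Preord$ takes the same value on all
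arrows $s\colon X\to I$.
\end{lemma}

\begin{proof}
Axiom (O1) for the pair $(\id_I,s)$ gives
$\phi_{I,I}F(s)=(\id\times Fs)\phi_{I,X}$. Composing with $\pr_1$ and using
(O3), we get $F(s)=\pr_1\phi_{I,X}$. The right-hand side does not depend on $s$.
\end{proof}

\begin{example}\label{ex:counter}
Let $\C$ have one object $I$ and two arrows $0<1$, with multiplication as both
composition and tensor, and with $\gamma=\nabla=\del=1$. It is oplax cartesian,
since $s=ss$ and $s\le1$ for both arrows $s$. By Lemma~\ref{lem:collapse}, every
colax bicartesian functor into $\Preord$ satisfies $F(1)=F(0)$, although
$1\not\le0$. So both items of~\cite[Theorem~6.3]{FGTC} fail. They fail in the
same way for $\C=\Rel$, using the two relations on a one-element set.

The faulty step in~\cite{FGTC} is the claim that the marginal map $\phi$ of a
hom-functor $H$ is natural. In this example $\phi(w)=(w,w)$, so at $w=1$ the map
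$\phi\,H(1\ox0)$ gives $(0,0)$, whereas $(H1\times H0)\,\phi$ gives $(1,0)$.
\end{example}

Naturality of $\phi$ is the only axiom that has to be changed.

\begin{definition}
A functor $F\colon\C\to\Preord$ is \textbf{weakly colax bicartesian} if it
satisfies the definition of a colax bicartesian functor with (O1) replaced by
\begin{equation}
\phi\,F(f\ox g)\le(Ff\times Fg)\,\phi,\quad
\text{with equality if $f$ and $g$ are weakly total.}\tag{O1$'$}
\end{equation}
\end{definition}

\begin{theorem}\label{thm:bilax}
Let $\C$ be a locally small oplax cartesian category. Then
\begin{enumerate}
\item the weakly colax bicartesian functors $\C\to\Preord$ are complete;
\item the colax bicartesian functors $\C\to\Preord$ are complete if and only if
every arrow of $\C$ is weakly total, and the same holds for the colax
opcartesian functors.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Take $H=\C(A,-)$ as in the proof of Theorem~\ref{thm:main}, and replace each
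$HX$ by its quotient under $\approx$. Monotone maps descend to these quotients.
So $H$ is still colax cartesian, and $Hf\le Hg$ still implies $f\le g$ for
arrows with domain $A$. For $w\colon A\to X\ox Y$ put
\[
\phi(w)=(w_1,w_2),\qquad w_1=(\id\ox\del_Y)w,\qquad w_2=(\del_X\ox\id)w.
\]
This map is monotone. By \eqref{eq:oplax},
\[
((f\ox g)w)_1=(f\ox\del g)w\le(f\ox\del)w=fw_1,
\]
and the two ends agree in the quotient if $g$ is weakly total. The second
component is symmetric, which proves (O1$'$).

The other axioms hold as equalities. By \eqref{eq:mult}, both sides of (O2) list
the three arrows obtained by discarding two of three factors. Axiom (O3) follows
from $\del_I=\id_I$, and it implies (B2). Naturality of $\gamma$ gives
$\phi(\gamma w)=(w_2,w_1)$, which is (O4). The second law of
\eqref{eq:comonoid} gives $\phi(\nabla u)=(u,u)$, hence (O5). Lastly, by
\eqref{eq:mult} and naturality of $\gamma$, the left side of (B1) sends $(u,v)$
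to
\[
\bigl((\id\ox\del\ox\id\ox\del)\pair uv,\
      (\del\ox\id\ox\del\ox\id)\pair uv\bigr)
=\bigl(\pair{u_1}{v_1},\pair{u_2}{v_2}\bigr),
\]
which is also the value of the right side.

2. If every arrow is weakly total, then (O1$'$) is (O1). By the first item the
colax bicartesian functors are complete, and hence so are the colax opcartesian
ones. Conversely, suppose that either class is complete, and let
$f\colon X\to Y$. By Lemma~\ref{lem:collapse} each of its members satisfies
$F(\del_Yf)=F(\del_X)$. Therefore $\del_Yf\approx\del_X$.
\end{proof}

\begin{remark}
In a Markov category $\del_Yf=\del_X$ holds for every $f$. The statement
of~\cite[Theorem~6.3]{FGTC} is thus correct for locally small Markov categories
with any oplax cartesian preorder.
\end{remark}

\section{Conclusion and future works}\label{sec:conclusion}

Completeness with respect to $\Preord$ and to $\Rel$ comes from one verification
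on hom-functors together with the three laws \eqref{eq:hyp} for hypographs. The
bilax refinement is independent of this argument. In its original form it holds
exactly when all arrows are weakly total, and in general it holds with oplax
naturality.

It remains to describe the oplax cartesian categories for which genuine functors
into $\Rel$ are complete. The proof of Proposition~\ref{prop:genuine} gives one
necessary condition: every $d\le\id$ must satisfy $dd\approx d$.

\end{document}
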